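# The growth spectrum of leaf counts and a sharp $\rho^{-1/3}$ criterion for first integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reis and Scárdua proved that a non-dicritical plane foliation germ has a holomorphic first integral when its leaves meet a sector transverse to each separatrix in $o(\log(1/\rho))$ points outside radius $\rho$. We determine all possible growth rates of these counts for non-dicritical generalized curves. They are $1$, $\log(1/\rho)$, $\rho^{-k/2}$, $\rho^{-k/3}$ ($k\ge1$) and $\infty$, and all of them occur. For arbitrary non-dicritical germs we raise the integrability threshold from $\log(1/\rho)$ to $\rho^{-1/3}$. Below this threshold the germ has a holomorphic first integral, or is defined by a logarithmic form whose residues generate a lattice. The threshold is sharp.

## 1. Introduction

Let $\mathcal F$ be a germ of singular holomorphic foliation at $0\in\mathbb C^2$. It is *non-dicritical* if the exceptional divisor of its reduction is invariant. It is a *generalized curve* if the reduction has no saddle-node.

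The letter $U$ denotes a connected open neighbourhood of $0$ on which $\mathcal F$ is defined and has no other singular point. A *transversal* to a separatrix $\Gamma$ in $U$ is a disc transverse to $\mathcal F$, with a coordinate $z$ centred at a point of the leaf containing $\Gamma\setminus\{0\}$. A *sector* is a subset $S=\{0<|z|<\delta,\ \theta_1<\arg z<\theta_2\}$ of a transversal, where $\theta_2-\theta_1\le 2\pi$. Following [RS], put
$$\nu_U(S,\rho)=\sup_L\#\big(L\cap S\cap\{|z|>\rho\}\big),$$
where $L$ runs over the leaves in $U$.

### Previous results

Mattei and Moussu [MM] characterized holomorphic first integrals topologically. The best quantitative result is due to Reis and Scárdua [RS, Theorem B]. They show that a non-dicritical germ has a non-constant holomorphic first integral if and only if every separatrix has a sector with
$$\liminf_{\rho\to0}\nu_U(S,\rho)/\log(1/\rho)=0,$$
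and that for a generalized curve one separatrix suffices. They give examples with counts of order $\log(1/\rho)$, $\rho^{-2/3}$ and $\rho^{-1}$. They also prove lower bounds when the transversal carries a leaf-preserving germ of infinite order [RS, Theorem 3.4]. For a general non-integrable germ their lower bound is logarithmic, and the possible growth rates are not determined.

On the qualitative side, Scárdua [S] relates leaves closed off the separatrices to holomorphic, Darboux and formal Liouvillian first integrals. The subgroups of $\mathrm{Diff}(\mathbb C,0)$ with discrete orbits are listed by Loray [L, Proposition 4.21].

### New results

Say that $\Gamma$ has **growth** $\gamma(\rho)$ if both of the following hold.

* For every $U$ and every sector $S$ transverse to $\Gamma$ in $U$, there is $c_0>0$ with $\nu_U(S,\rho)\ge c_0\gamma(\rho)$ for all small $\rho$.
* For every sufficiently small $U$ and every transversal to $\Gamma$ in $U$, all sectors of sufficiently small radius satisfy $\nu_U(S,\rho)=O(\gamma(\rho))$.

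We write $\mathbb N=\{1,2,\dots\}$. A *lattice* is a discrete subgroup of $\mathbb C$ of rank two. First integrals are non-constant.

**Theorem 1.** *Let $\mathcal F$ be a non-dicritical generalized curve with separatrices $\Gamma_i$. Exactly one of the following holds.*

**(I)** *$\mathcal F$ has a holomorphic first integral, and every $\Gamma_i$ has growth $1$.*

**(II)** *$\mathcal F$ is defined by $\sum\lambda_i\,df_i/f_i$, where $f_i$ is a reduced equation of $\Gamma_i$ and the $\lambda_i$ generate a lattice. Every $\Gamma_i$ has growth $\log(1/\rho)$.*

**(III)** *Every $\Gamma_i$ has growth $\rho^{-r\kappa m_i}$. Here the $m_i\in\mathbb N$ are determined by the Camacho–Sad indices of the reduction, and*
$$r=1,\ \ \kappa\in\tfrac12\mathbb N,\qquad\text{or}\qquad r=2,\ \ \kappa\in\tfrac14\mathbb N\cup\tfrac16\mathbb N.\tag{1}$$

**(IV)** *Every sector, in every $U$, contains a compact set which meets some leaf infinitely often. Thus every $\Gamma_i$ has growth $\infty$.*

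*The leaves in some $U$ are closed off the separatrices if and only if (I), (II) or (III) holds.*

**Theorem 2.** *A number $\alpha>0$ is the exponent of the growth $\rho^{-\alpha}$ of a separatrix of a non-dicritical generalized curve if and only if $\alpha\in\frac12\mathbb N\cup\frac13\mathbb N$.*

The next theorem allows saddle-nodes.

**Theorem 3.** *For a non-dicritical germ $\mathcal F$ the following are equivalent.*

(a) *Every separatrix has, in some $U$, a sector with $\liminf_{\rho\to0}\rho^{1/3}\nu_U(S,\rho)=0$.*

(b) *$\mathcal F$ is a generalized curve of type (I) or (II).*

(c) *$\mathcal F$ is defined by a form $\sum\lambda_i\,df_i/f_i$ whose residues generate a discrete subgroup of $\mathbb C$.*

*For a generalized curve, one separatrix suffices in (a). Moreover, $\mathcal F$ has a holomorphic first integral if and only if (a) holds and the holonomy of each separatrix has multiplier of modulus one. Both criteria fail if "$=0$" is replaced by "$<\infty$" in (a).*

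Since type (II) has logarithmic growth, Theorem 3 contains the criterion of [RS].

The main difficulty is that returns of leaves created on other components of the divisor need not be germs of diffeomorphisms of the given transversal. We treat them as germs at infinity in a logarithmic coordinate. When the indices are rational and the counts are finite, the returns asymptotic to the identity form a discrete group of translations in Fatou coordinates. This group is invariant under multiplication by $e^{2\pi i\kappa}$, so (1) is the crystallographic restriction.

## 2. Preliminaries

From now on $\mathcal F$ is non-dicritical. Fix a reduction of singularities $\pi$ with at least one blow-up, and identify $U$ with $\pi^{-1}(U)$. Let $D_0=\pi^{-1}(0)$, and let $D$ be the union of $D_0$ and the strict transforms of the separatrices.

The curve $D$ has normal crossings and its dual graph is a tree. Its compact components are rational, and every non-degenerate singular point is a crossing of $D$. For a component $E$, let $E^\circ$ be $E$ minus the singular points of the foliation. For non-compact $E$ this is a small punctured disc. A transversal to $E$ is centred at a point of the leaf containing $E^\circ$.

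A *block* is the closure of a connected component of $D\setminus\{\text{saddle-nodes}\}$. For a generalized curve, $D$ is the only block.

Let $\iota(E,p)$ denote the Camacho–Sad index. We use the following known facts.

* **(F1)** [MM] At a non-degenerate point $p=E\cap E'$ the two indices are mutually inverse and not in $\mathbb Q_{\geq0}$. The local holonomy of $E$ has multiplier $e^{2\pi i\iota(E,p)}$. The singularity is linearizable if the index is non-real (Poincaré), or if this holonomy has finite order. We call $p$ *resonant* if the index is rational.
* **(F2)** [MM] The strong separatrix of a saddle-node converges and has index $0$. Its holonomy is tangent to the identity and is not the identity.
* **(F3)** [CS] The indices along a compact component $E$ add up to $E\cdot E$. The intersection matrix of $D_0$ is negative definite. A separatrix exists.
* **(F4)** (Pérez-Marco [P1, P2]; see also [P3] and [LRT, §2].) Let $h\in\mathrm{Diff}(\mathbb C,0)$ have multiplier $e^{2\pi i\alpha}$ with $\alpha\in\mathbb R\setminus\mathbb Q$. Every neighbourhood of $0$ contains an $h$-invariant continuum $K\supsetneq\{0\}$ whose non-zero points are recurrent and not periodic.

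Write $P\sim P'$ if $P$ and $P'$ lie on the same leaf in $U$. The *virtual holonomy group* $V(\Sigma)$ of a transversal $\Sigma$ consists of the germs $h\in\mathrm{Diff}(\Sigma,0)$ with $h(z)\sim z$ for small $z$. It contains the holonomy group, and holonomy transport conjugates these groups.

An open subset of a transversal is **tame** if each of its compact subsets meets each equivalence class in a finite set. Holonomy maps preserve tameness. A sector with $\nu_U(S,\rho)<\infty$ for all $\rho$ is tame, and (IV) says that no sector is tame.

**Lemma 2.1.** *Let $\Sigma$ be a transversal.*

(a) *If $V(\Sigma)$ contains an element with multiplier $e^{2\pi i\alpha}$, $\alpha\in\mathbb R\setminus\mathbb Q$, then no sector of $\Sigma$ is tame.*

(b) *If $V(\Sigma)$ contains $z\mapsto\mu z$ with $|\mu|<1$, then every sector satisfies $\nu_U(S,\rho)\ge c_0\log(1/\rho)$ for small $\rho$. If moreover there are non-empty tame sets arbitrarily near $0$, then $V(\Sigma)$ is a discrete group of linear maps.*

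*Proof.* (a) Let $h$ be such an element and $S$ a sector. Take $K$ as in (F4), inside a disc on which $h$ preserves leaves. Choose $z_n\in K\setminus\{0\}$ tending to $0$, with convergent arguments. As $\alpha$ is irrational, there is a fixed $j$ with $h^j(z_n)\in S$ for large $n$. So $S$ contains a point of $K$, and this point is an accumulation point of its own orbit.

(b) In a small disc, points whose ratio is a power of $\mu$ are equivalent. The integers $n$ for which $n\arg\mu$ is within a given distance of $2\pi\mathbb Z$ have positive density. The orbit of a point on the bisector of $S$ therefore gives the lower bound.

Let $h\in V(\Sigma)$, and choose a small $z\ne0$ such that $h'(0)z$ lies in a tame set. The points $\mu^{-n}h(\mu^nz)$ are equivalent to $z$ and tend to $h'(0)z$, so they are eventually equal to $h'(0)z$. By the identity theorem $h$ is linear.

If $t$ is the multiplier of an element of $V(\Sigma)$ and $z,tz$ lie in the small disc, then $z\sim\mu^nz\sim t\mu^nz\sim tz$ for large $n$. Taking $z$ in a tame set shows that the multipliers do not accumulate at $1$. ∎

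Part (a) replaces the bound $c_0\rho^{-1/2}$ of [RS, Theorem 3.4(c)] by $\infty$.

## 3. Logarithmic forms

The construction of closed logarithmic forms from linear virtual holonomy goes back to Camacho, Lins Neto and Sad [CLS].

**Lemma 3.1.** *Let $(\Sigma,z)$ be a transversal at a point of $E^\circ$ on which the holonomy group of $E^\circ$ is linear. For $\lambda\in\mathbb C^*$, extend $\lambda\,dz/z$ by holonomy to a closed form $\eta$ along $E^\circ$. Let $p=E\cap E'$ be non-degenerate, with rational or non-real index. Then there are coordinates at $p$ with $E=\{y=0\}$, $E'=\{x=0\}$ and*
$$\eta=\lambda\frac{dy}y+\lambda'\frac{dx}x,\qquad \lambda'=-\iota(E,p)\lambda .$$
*For small $\delta>0$, the transversal $\Sigma'=\{y=\delta\}$ has the following properties.*

* *For $\tau\in\mathbb C$, the map $z\mapsto e^{\tau/\lambda}z$ lies in $V(\Sigma)$ if and only if $x\mapsto e^{\tau/\lambda'}x$ lies in $V(\Sigma')$.*
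* *If $\Sigma$ has non-empty tame sets arbitrarily near its centre, so does $\Sigma'$.*

*Proof.* By (F1) there are coordinates in which the foliation is given by $\lambda\,dy/y+\lambda'\,dx/x$. Transport $z$ to a transversal $\{x=x_0\}$. There both $z$ and $y$ linearize the local holonomy.

If the index is non-real, $z$ is therefore a constant multiple of $y$. If $\lambda'/\lambda=k/l>0$ in lowest terms, then $z=y\,v(y^l)$ with $v(0)\ne0$. In that case replace $y$ by $y\,v\big((x/x_0)^ky^l\big)$, which preserves the equation of the foliation. In both cases $\eta$ now has the stated form.

Take a bidisc $\{|x|,|y|<2\delta\}\subset U$, and replace $\Sigma$ by $\{x=\delta\}$. In the coordinates $(\log x,\log y)$ the bidisc minus the axes becomes convex, and the leaves become its intersections with parallel complex lines. Hence two points with the same value of
$$H=\lambda\log y+\lambda'\log x \pmod{2\pi i(\lambda\mathbb Z+\lambda'\mathbb Z)}$$
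are equivalent.

Fix a punctured neighbourhood of the centre in one of $\Sigma,\Sigma'$. Every point of the other punctured transversal close enough to its centre has the same value of $H$ as some point of this neighbourhood. In the rational case this holds because $\lambda'/\lambda>0$. In the non-real case it holds because $H$ maps every such neighbourhood onto the torus. Both properties follow, since the two linear maps in the statement add $\tau$ to $H$. ∎

Suppose that $\mathcal F$ is a generalized curve and that this lemma can be applied successively over the whole tree $D$. We obtain a closed logarithmic form $\eta$ near $D_0$ defining the foliation. Let $\lambda_i$ be its residue along $\Gamma_i$. By Hartogs' theorem, $\eta-\sum\lambda_i\,df_i/f_i$ descends to the differential of a holomorphic germ. Multiplying $f_1$ by a unit, we get
$$\eta=\sum\lambda_i\,df_i/f_i.\tag{2}$$

**Proposition 3.2.** *Let $E$ be a component of a block $B$ having a non-degenerate point of non-real index. Suppose that a transversal to $E$ has non-empty tame sets arbitrarily near its centre. Then, for every transversal $\Sigma$ to a component of $B$, the group $V(\Sigma)$ is linearizable and contains a contraction. If $\mathcal F$ is a generalized curve, it is defined by a form (2) whose residues generate a lattice.*

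*Proof.* Start on a transversal $\Sigma$ to $E$. By Koenigs' theorem and Lemma 2.1(b), $V(\Sigma)$ is linear and discrete in a suitable coordinate $z$. Thus
$$\Lambda=\{\tau:\ (z\mapsto e^\tau z)\in V(\Sigma)\}$$
is a lattice. By discreteness, no non-degenerate point of $E$ has real irrational index.

Apply Lemma 3.1 with $\lambda=1$ at a non-degenerate point of $E$. The group $V(\Sigma')$ contains $e^{\Lambda/\lambda'}$, hence a linear contraction. So it is linear and discrete by Lemma 2.1(b). The equivalence in Lemma 3.1 gives $V(\Sigma')=e^{\Lambda/\lambda'}$ and $2\pi i\lambda'\in\Lambda$. Continue in the same way over the tree $B$.

For a generalized curve we obtain (2), with $2\pi i\lambda_i\in\Lambda$. The residues along all components of $D$ are integer combinations of the $\lambda_i$, and two of them have non-real ratio. Hence the $\lambda_i$ generate a lattice. ∎

**Lemma 3.3.** *Let $\mathcal F$ be defined by $\sum\lambda_i\,df_i/f_i$, with the $f_i$ irreducible and pairwise coprime, $\lambda_i\neq0$, and $\Lambda_0=2\pi i\sum\mathbb Z\lambda_i$ discrete. For small $U$, the leaves are closed off $\{\prod f_i=0\}$, and sectors of small radius satisfy $\nu_U(S,\rho)=O(\log(1/\rho))$. If the $\lambda_i$ are integers, these counts are bounded.*

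*Proof.* The map $\sum\lambda_i\log f_i$ is a holomorphic first integral on $\{\prod f_i\ne0\}$ with values in $\mathbb C/\Lambda_0$. So the leaves are closed there.

On a transversal to $\{f_i=0\}$ this map equals $\lambda_i\log z$ in a suitable coordinate. Its fibres lie in orbits of the discrete group $e^{\Lambda_0/\lambda_i}\subset\mathbb C^*$, which is finite when the residues are integers. On a transversal to any other separatrix the map is non-constant and holomorphic at the centre, so its fibres near the centre have bounded cardinality. ∎

## 4. Germs at infinity

A *strip* is a set $\{\operatorname{Im}\zeta\in J\}$, where $J$ is a bounded open interval. A *half-strip* is the part of a strip where $\operatorname{Re}\zeta>R$. A property holds *far out* in a strip if it holds in some such half-strip. Limits are taken as $\operatorname{Re}\zeta\to+\infty$, uniformly in each strip.

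Let $\mathcal A$ be the set of holomorphic functions $g$, defined far out in every strip, such that $g(\zeta)-\zeta$ tends to a constant $c(g)$. Functions which agree far out in every strip are identified.

By Cauchy's estimates $g'\to1$, so $g$ is injective far out in each strip. By Rouché's theorem, the image of a half-strip contains the far part of every strip whose closure lies in the translate of the original strip by $c(g)$. Hence $\mathcal A$ is a group under composition, and $c:\mathcal A\to\mathbb C$ is a homomorphism.

Call $g$ *analytic* if $g(\zeta)-\zeta$ is a convergent power series in $e^{-\zeta/N}$ for some $N\in\mathbb N$. The analytic elements form a subgroup.

**Proposition 4.1.** *Let $\sim$ be an equivalence relation on a right half-plane. Put*
$$A=\{g\in\mathcal A:\ g(\zeta)\sim\zeta\text{ far out in every strip}\},\qquad G=A\cap\ker c .$$
*Assume that some half-strip is tame, that $2\pi i\in c(A)$, and that $G$ contains an analytic element*
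$$f(\zeta)=\zeta+ae^{-\kappa\zeta}(1+o(1)),\qquad a\neq0,\ \kappa>0.$$
*Then the following hold.*

(a) *$G\cong\mathbb Z^r$, where $(r,\kappa)$ satisfies (1). For $g\in G\setminus\{\mathrm{id}\}$, the function $e^{\kappa\zeta}(g(\zeta)-\zeta)$ has a finite non-zero limit.*

(b) *For every half-strip there is $c_0>0$ such that, for all large $X$, some class has at least $c_0e^{r\kappa X}$ points in it with $\operatorname{Re}\zeta<X$.*

(c) *There is a map $\Psi$, with values in a set and defined far out in every strip, with two properties. For each $g\in A$, we have $\Psi\circ g=\Psi$ far out in every strip. For each strip there are $R,C$ such that, for all $X$, every fibre of $\Psi$ has at most $Ce^{r\kappa X}$ points in the strip with $R<\operatorname{Re}\zeta<X$.*

No asymptotic expansion is assumed for the other elements of $A$. Step 2 below uses the commutator renormalization of Shcherbakov and Nakai (see [N]). Step 5 uses the horn maps of Écalle and Voronin.

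*Proof.* **Step 1: Fatou coordinates.** In the variable $e^{-\zeta/N}$, the map $f$ is a parabolic germ. Put
$$w(\zeta)=\frac{e^{\kappa\zeta}}{\kappa a},\qquad\theta(\zeta)=\kappa\operatorname{Im}\zeta-\arg a.$$
Then $\theta$ is an argument of $w$, and $w\circ f=w+1+o(1)$.

The Leau–Fatou theorem [IY, §21] gives, for each $j\in\mathbb Z$, a holomorphic function $\phi_j$ with
$$\phi_j\circ f=\phi_j+1,\qquad \phi_j/w\to1,$$
far out in each strip $|\theta-j\pi|<\beta$ with $\beta<\pi$. Thus $\phi_j=w\circ h_j$ with $h_j=\zeta+o(1)$. It follows that $\phi_j'/(\kappa w)\to1$. It also follows that $u=\phi_j$ is a coordinate whose range contains all large $u$ with $|\arg((-1)^ju)|<\beta$, for each $\beta<\pi$. In this coordinate an element $g\in G$ becomes a map $\tilde g(u)=u(1+o(1))$ with $\tilde g'\to1$.

Put
$$P_j=\{|\theta-j\pi|<3\pi/4\},\qquad Q_j=(-1)^j\{u:\ |\arg(u-R_j)|<4\pi/5\},$$
with $R_j$ large. Then $Q_j$ lies in the range of $\phi_j$, and $\phi_j(\zeta)\in Q_j$ far out in $P_j$. The translation $u\mapsto u+(-1)^j$ maps $Q_j$ into itself and preserves the classes there.

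**Step 2: $G$ commutes with $f$.** The strips $P_j$ cover $\mathbb C$, so some $Q_j$ contains a tame disc $O$. Let $g\in G$ and $h=f^{-1}gfg^{-1}$. With $v=\tilde g^{-1}(u)$,
$$\tilde h(u)-u=\int_0^1\big(\tilde g'(v+t)-1\big)\,dt\longrightarrow0\qquad(u\to\infty\text{ in }Q_j).$$
For $u\in O$ and large $n$, the points $\tilde h(u+(-1)^jn)-(-1)^jn$ are equivalent to $u$, and they tend to $u$. By tameness they are eventually equal to $u$. So $h$ has uncountably many fixed points in a half-strip on which it is defined, and $h=\mathrm{id}$.

**Step 3: $G$ is a discrete group of translations.** By Step 2, in every coordinate $\phi_j$ the function $\tilde g'$ is $1$-periodic. It tends to $1$, so $\tilde g$ is a translation by some $\tau_j(g)$. Since $\phi_j'/(\kappa w)\to1$,
$$\tau_j(g)=\lim\ \kappa\,w(\zeta)\,(g(\zeta)-\zeta)\quad\text{in }P_j .\tag{3}$$
Consecutive strips overlap, so $\tau(g)=\tau_j(g)$ does not depend on $j$. Thus
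$$\phi_j\circ g=\phi_j+\tau(g),\tag{4}$$
and $\tau$ is an isomorphism of $G$ onto a subgroup $\Lambda\subset\mathbb C$ containing $1$.

Let $t\in\Lambda$ and $u,u+t\in Q_j$. For large $n$,
$$u\sim u+(-1)^jn\sim u+(-1)^jn+t\sim u+t .$$
So points of $Q_j$ congruent modulo $\Lambda$ are equivalent. Applied in the tame disc $O$, this shows that $\Lambda$ is discrete. Let $r\in\{1,2\}$ be its rank.

Any half-strip contains a smaller one which lies in some $P_j$ and is mapped by $\phi_j$ into $Q_j$. The image of its part $\operatorname{Re}\zeta<X$ contains a disc of radius comparable to $e^{\kappa X}$. This proves (b).

**Step 4: the crystallographic restriction.** For $h\in A$ and $g\in G$, formula (3) and $h'\to1$ give
$$\tau(hgh^{-1})=e^{\kappa c(h)}\tau(g).\tag{5}$$
Hence $e^{\kappa c(h)}\Lambda=\Lambda$. So $e^{\kappa c(h)}=\pm1$ if $r=1$, and $e^{\kappa c(h)}$ has order dividing $4$ or $6$ if $r=2$. Taking $c(h)=2\pi i$ gives (1). Together with (3), this proves (a).

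It also follows that $c(A)$ is an infinite cyclic subgroup of $i\mathbb R$. Choose $s\in A$ such that $c(s)$ generates it and $\operatorname{Im}c(s)>0$. Put $\varepsilon=e^{\kappa c(s)}$. The group $A$ is generated by $G$ and $s$.

For (c) we use the maps $\psi_j=\phi_{j+1}\circ\phi_j^{-1}$. Each is defined for large $u$ in closed subsectors of the half-plane $(-1)^j\operatorname{Im}u>0$. It commutes with $\Lambda$ and satisfies $\psi_j'\to1$.

**Step 5: proof of (c) for $r=1$.** Here $\Lambda\subset\mathbb R$, $\kappa c(s)=k\pi i$ with $k\in\mathbb N$, and $\varepsilon=(-1)^k$. Keep $\phi_0,\dots,\phi_{k-1}$, and redefine the other $\phi_j$ by
$$\phi_{j+k}\circ s=\varepsilon\phi_j .$$
The new functions still satisfy $\phi_j/w\to1$, and they satisfy (4) by (5). Now $\psi_{j+k}(\varepsilon u)=\varepsilon\psi_j(u)$.

Extend $\psi_j$ by $\Lambda$-equivariance to the half-plane $H_j=\{(-1)^j\operatorname{Im}u>Y\}$. For a large $Y>0$, independent of $j$, it is injective there and takes values in $\{(-1)^j\operatorname{Im}u>0\}$.

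In $\mathbb Z\times\mathbb C/\Lambda$, pair $(j,u)$ with $(j+1,\psi_j(u))$ for $u\in H_j/\Lambda$. *Each point has at most one partner.* Indeed, $(j,u)$ can have a partner at level $j+1$ only if $(-1)^j\operatorname{Im}u>0$, and at level $j-1$ only if $(-1)^j\operatorname{Im}u<0$.

The shift $(j,u)\mapsto(j+k,\varepsilon u)$ preserves the pairing. Let $\mathcal Y$ be the quotient set by the pairing and the shift. Each point of $\mathcal Y$ has at most two preimages at each level $j$.

For $\zeta$ far out in $P_j$, define $\Psi(\zeta)\in\mathcal Y$ as the class of $(j,\phi_j(\zeta))$. Only consecutive strips meet, and $\phi_j(\zeta)\in H_j$ far out in $P_j\cap P_{j+1}$. So $\Psi$ is well defined.

To check invariance, choose $j$ with $|\theta(\zeta)-j\pi|\le\pi/2$. Far out we have $g(\zeta)\in P_j$ for a given $g\in G$, and $s(\zeta)\in P_{j+k}$. Hence $\Psi\circ g=\Psi$ and $\Psi\circ s=\Psi$.

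Finally, $\phi_j$ maps the far part of a fibre of $\Psi$ in $P_j$ injectively into two cosets of $\Lambda$, and $|\phi_j|=O(e^{\kappa\operatorname{Re}\zeta})$. A strip meets only finitely many $P_j$, so the bound in (c) follows.

**Step 6: proof of (c) for $r=2$.** Choose $t\in\Lambda$ with $(-1)^j\operatorname{Im}t>0$. For large $u$ near the ray $\mathbb R_+t$ we have $\psi_j'(u)=\psi_j'(u+nt)\to1$. So $\psi_j$ is a translation. After adding constants, the $\phi_j$ glue to one function $\phi=w\circ h_*$ with $h_*\in\ker c$, and $\phi$ satisfies (4).

By (5), $\phi\circ s\circ f=\phi\circ s+\varepsilon$. The derivative of $\phi\circ s$ with respect to $\phi$ is therefore $1$-periodic. It tends to $\varepsilon$, so
$$\phi\circ s=\varepsilon\phi+b\qquad\text{for some }b\in\mathbb C.$$

*If $\varepsilon=1$, then $b\in\Lambda$.* To see this, write $\kappa c(s)=2\pi ik$, and let $g_b\in\ker c$ be defined by $\phi\circ g_b=\phi+b$. For $\zeta$ far out in a given strip, the points $g_b(\zeta)$ and $s(\zeta)$ have the same image $u$ under $\phi$. Their images under $h_*$ differ by $2\pi ik/\kappa$.

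Fix a basis of $\Lambda$. Follow the circle of radius $|u|$ about $0$ for $k$ turns, at bounded distance, by a closed path in $u+\Lambda$ whose steps are plus or minus the basis vectors. The lift of this path by $\phi$ goes from $g_b(\zeta)$ to $s(\zeta)$, and it stays far out in a fixed strip. Each of its steps applies one of four fixed elements of $G$. Hence $g_b(\zeta)\sim s(\zeta)\sim\zeta$. So $g_b\in G$ and $b\in\Lambda$.

If $\varepsilon\ne1$, the map $u\mapsto\varepsilon u+b$ has order at most $6$ and normalizes $\Lambda$. In both cases, the group $\mathbf G$ generated by this map and $\Lambda$ contains $\Lambda$ with index at most $6$. Put $\Psi=\phi\bmod\mathbf G$. This map is $A$-invariant, and its fibres are counted as in Step 5. ∎

## 5. Resonant trees

A *resonant tree* is a connected union $T$ of components of $D$ such that any two of them which meet do so at a resonant point. Since $T$ is a tree, there are unique positive integers $m_E$, with greatest common divisor $1$, such that
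$$\iota(E,E\cap E')=-m_{E'}/m_E$$
for adjacent components $E,E'$ of $T$.

Parametrize a punctured transversal to $E\subset T$ by $z=e^{-\zeta/m_E}$, and pull back $\sim$ to the $\zeta$ half-plane. A sector is the bijective image of a half-strip, and $|z|>\rho$ means $\operatorname{Re}\zeta<m_E\log(1/\rho)$.

A **link** from $\Sigma$ to $\Sigma'$ is an element $g\in\mathcal A$ such that, far out in every strip, the point $\zeta$ of $\Sigma$ and the point $g(\zeta)$ of $\Sigma'$ lie on the same leaf. Links can be composed and inverted. Changes of coordinate and holonomy maps along a component give analytic links.

The next lemma is the standard estimate for the Dulac map of a saddle, in the form we need.

**Lemma 5.1.** *Let $p=E\cap E'$ be a crossing of $T$, and put $n=m_E$, $m=m_{E'}$. There are coordinates at $p$ with $E=\{y=0\}$ and $E'=\{x=0\}$, a number $\ell$, and a transversal $\Sigma_p$ to $E$ with the following properties. Write*
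$$x=e^{-\xi_1},\qquad y=e^{-\xi_2},\qquad Z=m\xi_1+n\xi_2 .$$
*For $\operatorname{Re}\xi_i>\ell$, $\operatorname{Im}\xi_i$ bounded and $\operatorname{Re}Z$ large, there is a holomorphic submersion $\Pi(\xi)$, locally constant on leaves, such that:*

(i) *$\Pi-Z\to0$ uniformly as $\operatorname{Re}Z\to+\infty$, and $\Pi=Z$ if $p$ is linearizable;*

(ii) *$(x,y)$ lies on the leaf of the point of $\Sigma_p$ with parameter $\Pi(\xi)$;*

(iii) *for each $k\in\mathbb Z^2$ there is a link $h_k$ from $\Sigma_p$ to itself with $\Pi(\xi+2\pi ik)=h_k(\Pi(\xi))$.*

*Proof.* Write the foliation as $dy/y=(-m/n+b(x,y))\,dx/x$, with $b(0,0)=0$. Replacing $y$ by $y\exp(-\int_0^xb(t,0)\,dt/t)$ makes $b$ vanish on $\{y=0\}$. The symmetric change of $x$ then gives an equation
$$m\frac{dx}x+n\frac{dy}y=xy\,a(x,y)\frac{dx}x,\qquad\text{that is,}\qquad \frac{dZ}{d\xi_1}=xy\,a(x,y),$$
with $a$ holomorphic. If $p$ is linearizable, take $a=0$. Choose $\ell\ge1$ so that the bidisc $|x|,|y|\le e^{1-\ell}$ lies in the chart and in $U$. On this bidisc $|xy|\le e^{-\operatorname{Re}Z/(m+n)}$.

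Start at $(\xi_1,Z_0)$. Continue the solution $Z(t)$ along segments from $\xi_1$ in a rectangle
$$\{\ell\le\operatorname{Re}t\le\operatorname{Re}\xi_1,\ |\operatorname{Im}t|\le M\}$$
containing $\xi_1$. As long as $|Z(t)-Z_0|\le1$, the solution stays in the bidisc, because $\operatorname{Re}t$ does not increase. Therefore
$$|Z(t)-Z_0|\le C(\operatorname{Re}Z_0+M)\,e^{-\operatorname{Re}Z_0/(m+n)} .$$
The right side tends to $0$, so for large $\operatorname{Re}Z_0$ the solution exists on the whole rectangle.

Put $\Pi(\xi)=Z(\ell)$, and let $\Sigma_p=\{x=e^{-\ell}\}$ with coordinate $e^{-m\ell/n}y$. Then $\Pi$ is a submersion, locally constant on leaves, and (i) and (ii) hold. Finally,
$$\Pi(\xi+2\pi ik)=Z(\ell-2\pi ik_1)+2\pi i(mk_1+nk_2).$$
This is obtained from $Z(\ell)$ by integrating along a fixed vertical segment and adding a constant. That operation is a link, which proves (iii). ∎

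Fix a transversal $\Sigma_0$ to a component of $T$. Let $A$ and $G$ be the groups of Proposition 4.1 for $\Sigma_0$, so that $A$ is the group of links from $\Sigma_0$ to itself. We record three consequences.

* **(L1)** Restricting $\Pi$ to $\{\xi_2=\text{const}\}$ gives a link across $p$. Hence any two transversals to $T$ are linked. They are linked analytically if all crossings of $T$ are linearizable. If one of them has a tame sector, so do all the others.
* **(L2)** The translation by $2\pi im_E$ links any transversal to $E$ to itself. Conjugating by links and using $\gcd(m_E)=1$ gives $2\pi i\in c(A)$. If all crossings of $T$ are linearizable, this value is taken by an analytic element.
* **(L3)** Suppose that Proposition 4.1 applies to $\Sigma_0$ for the leaves in $U'$. Let $U\supset U'$, and let $S$ be a sector transverse to $E\subset T$ in $U$. A link in $U$ maps some half-strip of $\Sigma_0$ injectively into the half-strip of $S$. By Proposition 4.1(b), $\nu_U(S,\rho)\ge c_0\rho^{-r\kappa m_E}$ for small $\rho$.

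**Lemma 5.2.** *If a sector transverse to a component of a block $B$ is tame, then either $B$ is a resonant tree or Proposition 3.2 applies to $B$.*

*Proof.* Let $T\subset B$ be the maximal resonant tree containing that component. By (L1), all components of $T$ have tame sectors. If $T\neq B$, some component of $T$ has a non-degenerate point which is not resonant. By Lemma 2.1(a), its index is non-real. ∎

In the next two lemmas $\mathcal F$ is a generalized curve, $T=D$ is a resonant tree, and $\Sigma_0$ is transverse to a compact component.

**Lemma 5.3.** *If all crossings are linearizable and $G$ has no analytic element other than the identity, then $\mathcal F$ has a holomorphic first integral.*

*Proof.* Let $\Sigma$ be a transversal to any component $E$. By (L1), $c$ is injective on the group of analytic links from $\Sigma$ to itself. This group is thus abelian, and by (L2) it contains a unique $s$ with $c(s)=2\pi i$.

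The element $s$ commutes with $s^{m_E}$, which is the translation by $2\pi im_E$. So it descends to an element $\bar s\in V(\Sigma)$ of order $m_E$. The local holonomies generate the holonomy group of $E^\circ$, and their multipliers are $m_E$-th roots of unity. They lift to analytic links with $c\in2\pi i\mathbb Z$, so they are powers of $\bar s$.

Start with a coordinate in which $\bar s$ is linear, and apply Lemma 3.1 with $\lambda=m_E$. Then $\lambda'=m_{E'}$. Taking $\tau=-2\pi i$ shows that the corresponding element $\bar s$ of $V(\Sigma')$ is linear in $x$. We can therefore continue over the whole tree. The resulting form (2) has positive integer residues $m_i$, and $\prod f_i^{m_i}$ is a first integral. ∎

**Lemma 5.4.** *Suppose that Proposition 4.1 applies to $\Sigma_0$. There are a neighbourhood $W\subset U$ of $D_0$ and a map $\Phi$ on $W\setminus D$, constant on the leaves in $W$, which on $\Sigma_0$ equals $\Psi$ far out in every strip. The leaves in $W\setminus D$ are closed in $W\setminus D$.*

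*Proof.* Let $\Sigma$ be a transversal to $D_0$, and let $g$ be a link from $\Sigma$ to $\Sigma_0$. Changing the link, the coordinate or the determination of $\zeta$ amounts to composing with an element of $A$. So $\Psi\circ g$ defines a single-valued germ $\Psi_\Sigma$ on the punctured transversal, independent of these choices. Every link intertwines these germs.

At a regular point $p\in D_0$, extend $\Psi_\Sigma$ along the plaques of a flow box. This gives a map $\Phi_p$ on $V_p\setminus D$, where $V_p$ is a small neighbourhood of $p$.

At a crossing $p$, use Lemma 5.1 with $E$ compact. Let $\Phi_p$ be the value of $\Psi_{\Sigma_p}$ at the point with parameter $\Pi(\xi)$, where $|\operatorname{Im}\xi_i|<2\pi$. By Lemma 5.1(iii), $\Phi_p$ is single-valued on $V_p\setminus D$ for a small neighbourhood $V_p$ of $p$.

In both cases $\Phi_p$ is locally constant on leaves, and we may assume that $V_p\setminus\{p\}$ contains no singular point. If $q\in D_0\cap V_p$ is regular, then $\Phi_p=\Phi_q$ near $q$. Indeed, both maps are constant on plaques. They agree on a transversal at $q$, because projection along the plaques, or the map $\Pi$, restricts to a link on that transversal.

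Cover $D_0$ by finitely many open sets $V_p'\Subset V_p$. For each pair $p,p'$, consider the points of $\overline{V_p'}\cap\overline{V_{p'}'}$ having no neighbourhood on which $\Phi_p=\Phi_{p'}$. They form a compact set disjoint from $D_0$. Remove these sets from $\bigcup V_p'$, and let $W$ be the connected component containing $D_0$. The maps $\Phi_p$ glue to a map $\Phi$ on $W\setminus D$.

Near each point of $W\setminus D$, the map $\Phi$ is a submersion defining the foliation followed by $\Psi$. If the $V_p$ are small enough, Proposition 4.1(c) shows that the fibres of $\Psi$ are locally finite on the range involved. So each leaf meets a small flow box in finitely many plaques, and is closed. ∎

## 6. Proofs of Theorems 1 and 3

### Proof of Theorem 1

The four growth types exclude one another. Suppose that (IV) fails, so that some sector is tame in some $U$. Apply Lemma 5.2 to $B=D$.

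*Case 1: $D$ is not a resonant tree.* Proposition 3.2 gives the form in (II). Lemma 3.3 gives the upper bound and the closedness of the leaves. In particular, every small $U'$ has tame sectors, so Lemma 5.2 and Proposition 3.2 apply in $U'$. Virtual holonomy groups increase with the neighbourhood and are conjugated by holonomy transport. Hence, in every neighbourhood, $V(\Sigma)$ contains a contraction for every transversal $\Sigma$ to a separatrix. Koenigs' theorem and Lemma 2.1(b) give the lower bound. So (II) holds.

*Case 2: $D$ is a resonant tree.* Choose $\Sigma_0$ transverse to a compact component. If there is a non-linearizable crossing, choose this component through it. For $U'\subset U$, let $G_{U'}$ be the group $G$ defined by the leaves in $U'$. By (L1), $\Sigma_0$ has a tame sector for $U$, hence a smaller one for each $U'\subset U$.

Suppose that some $G_{U'}$ has no analytic element other than the identity. A non-linearizable crossing would provide one by (F1), namely a lift of a power of its local holonomy. So all crossings are linearizable. Lemmas 5.3 and 3.3 then give (I) and the closedness of the leaves.

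Otherwise, by (L2), Proposition 4.1 applies for every $U'\subset U$. Since $G_{U'}\subset G_U$, its part (a) shows that $\kappa$ does not depend on $U'$. Choose $U_1\subset U$ for which the rank $r$ of $G_{U_1}$ is minimal. Then $G_{U'}$ has rank $r$ for all $U'\subset U_1$.

Let $m_i$ be the weight of the strict transform of $\Gamma_i$. Every neighbourhood contains some $U'\subset U_1$, so (L3) gives the lower bound $c_0\rho^{-r\kappa m_i}$ in every neighbourhood.

For the upper bound, take $W\subset U_1$ from Lemma 5.4. Let $S$ be a sector of small radius transverse to $\Gamma_i$ in some $U'\subset W$. A link in $U'$ maps the half-strip of $S$ injectively into the far part of a strip of $\Sigma_0$. It changes $\operatorname{Re}\zeta$ by a bounded amount, and it sends the points of one leaf into one fibre of $\Psi$. Proposition 4.1(c) gives $\nu_{U'}(S,\rho)=O(\rho^{-r\kappa m_i})$. So (III) holds, and the leaves in $W$ are closed off the separatrices.

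It remains to show that closed leaves exclude (IV). A leaf closed off the separatrices meets a small sector in a countable closed subset. If this subset is non-empty, it has an isolated point by Baire's theorem. By holonomy, all its points are then isolated. So the sector is tame. ∎

### Proof of Theorem 3

Clearly (b) implies (c), and (c) implies (a) by Lemma 3.3. By (1) we have $r\kappa\ge\frac13$. So for a generalized curve, Theorem 1 shows that condition (a) at one separatrix implies (b).

We next show that (a) excludes saddle-nodes. Suppose there is one. We first find a block containing both a non-compact component and the strong separatrix of a saddle-node. This is Toma's argument [T], which is also used in [RS].

The blocks are the vertices of a tree whose edges are the saddle-node crossings of $D$. Orient each edge from the strong separatrix to the weak one, and choose a block $B$ with no incoming edge. Every saddle-node on $B$ has its strong separatrix in $B$. There is at least one such saddle-node, since either $B=D$ or $B$ has an outgoing edge.

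Suppose that all components of $B$ are compact. Choose non-zero numbers $a_E$ with $a_{E'}=-\iota(E,E\cap E')\,a_E$ for adjacent components of $B$. By (F2) and (F3), $\sum a_EE$ has zero intersection with every component of $B$. This contradicts negative definiteness. So $B$ contains the strict transform of a separatrix $\Gamma$.

Let $S$ be the sector at $\Gamma$ given by (a). As $\nu_U(S,\rho)$ is monotone in $\rho$, it is finite for all $\rho$, and $S$ is tame. The holonomy of a strong separatrix is not linearizable, so Proposition 3.2 cannot apply to $B$. By Lemma 5.2, $B$ is a resonant tree.

Take $\Sigma_0$ transverse to a strong separatrix in $B$. By (F2), (L1) and (L2), Proposition 4.1 applies. Then (L3) gives $\nu_U(S,\rho)\ge c_0\rho^{-1/3}$, a contradiction. So (a) implies (b).

If $\mathcal F$ has a holomorphic first integral, then (a) holds and the holonomies of the separatrices have finite order. For the converse it suffices to show that, in type (II), some separatrix has a multiplier of modulus different from one.

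By Case 1 above, some crossing has non-real index. By (F3), a compact component with one non-real index has a second one. Following such crossings through the finite tree $D$, we reach a non-compact component with non-real index. By (F1), this is the required separatrix.

Sharpness follows from the example with $\alpha=\frac13$ in the next section. ∎

## 7. Proof of Theorem 2

Necessity follows from (1). We now realize each $\alpha\in\frac12\mathbb N\cup\frac13\mathbb N$.

### Integer exponents

For $k\in\mathbb N$, consider the resonant saddle $d(xy)+(xy)^ky\,dx$. The function $(xy)^{-k}/k-\log x$ is constant on leaves modulo $2\pi i$. On a transversal $\{x=x_0\}$ the counts are therefore $O(\rho^{-k})$.

The holonomy of $\{y=0\}$ is tangent to the identity and translates $(x_0y)^{-k}/k$ by $2\pi i$. Apply (L3) to the tree consisting of this separatrix alone, with $\kappa=k$. This gives the matching lower bound, so the growth is $\rho^{-k}$.

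### Non-integer exponents

Put $\kappa=\alpha/2$. Choose $p,q$ and a monomial $g=x^ay^b$ according to the fractional part of $\kappa$, and put $\beta=\frac{a+1}p+\frac{b+1}q$:

| $\kappa \bmod 1$ | $1/6$ | $5/6$ | $1/4$ | $3/4$ | $1/3$ | $2/3$ |
|---|---|---|---|---|---|---|
| $(p,q)$ | $(3,2)$ | $(3,2)$ | $(4,2)$ | $(4,2)$ | $(3,3)$ | $(3,3)$ |
| $g$ | $x$ | $1$ | $x^2$ | $1$ | $xy$ | $1$ |
| $\beta$ | $7/6$ | $5/6$ | $5/4$ | $3/4$ | $4/3$ | $2/3$ |

Then $j=\kappa+1-\beta$ is a non-negative integer. Define
$$F=x^p+y^q,\qquad\vartheta=\frac xp\,dy-\frac yq\,dx,\qquad \omega=dF+F^jg\,\vartheta .$$

**The form $\omega$ defines a non-dicritical generalized curve.** Let $\pi$ be the minimal embedded resolution of $\{F=0\}$, and let $D$ be the total transform of this curve. Consider
$$\sigma=F^{j-1}g\,\vartheta=F^{j-1}g\,xy\Big(\frac{dy}{py}-\frac{dx}{qx}\Big).$$
Each exceptional component defines a monomial valuation $v$, with $v(F)=\min(p\,v(x),q\,v(y))$. Hence
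$$v(F^{j-1}g\,xy)\ge(j-1+\beta)\,v(F)=\kappa\,v(F)>0 .$$
Along $\{F=0\}$ the form $\sigma$ is logarithmic, since $dF\wedge\vartheta=F\,dx\wedge dy$. So $\pi^*\sigma$ is a section of the locally free sheaf $\Omega^1(\log D)$ which vanishes on $D_0$.

Thus $\pi^*(\omega/F)$ and $\pi^*(dF/F)$ agree along $D_0$ as logarithmic forms. It follows that $D$ is invariant and that the only singular points are its crossings, which are resonant. The weights $m_E$ are the multiplicities of $F\circ\pi$. In particular, each separatrix has weight $1$.

**The periods form a lattice.** The curve $\mathcal C=\{F=1\}$ is a punctured curve of genus one. Let $\varpi=g\vartheta|_{\mathcal C}$, and let $\Lambda$ be the period group of $\kappa\varpi$.

The automorphism $(x,y)\mapsto(e^{2\pi i/p}x,e^{2\pi i/q}y)$ fixes each puncture and multiplies $\varpi$ by $e^{2\pi i\beta}\notin\mathbb R$. So $\varpi$ has no residues. Hence $\Lambda$ is generated by two elements, and $e^{2\pi i\beta}\Lambda=\Lambda$.

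With $X=x^p$, $\beta_1=(a+1)/p$ and $\beta_2=(b+1)/q$, we have
$$\varpi=-\tfrac1{pq}\,X^{\beta_1-1}(1-X)^{\beta_2-1}\,dX,\qquad 0<\beta_1,\beta_2<1.$$
The Pochhammer contour lifts to a loop in $\mathcal C$. The period along this loop is a non-zero multiple of
$$(1-e^{2\pi i\beta_1})(1-e^{2\pi i\beta_2})\,\mathrm B(\beta_1,\beta_2)\neq0,$$
where $\mathrm B$ is Euler's beta function. So $\Lambda$ has two generators and spans $\mathbb C$ over $\mathbb R$. It is a lattice.

**The growth.** Let $N=\operatorname{lcm}(p,q)$, and consider
$$\mu:\mathbb C\times\mathcal C\to\mathbb C^2,\qquad\mu(t,(x,y))=(t^{N/p}x,\ t^{N/q}y).$$
Over $\{F\ne0\}$ this is an $N$-sheeted covering, and
$$\mu^*\omega=t^{N(\kappa+1)}\Big(\varpi-\tfrac1\kappa\,d(t^{-N\kappa})\Big).$$
So $t^{-N\kappa}-\kappa\int\varpi$ is constant modulo $\Lambda$ on the lifted leaves.

Over $\mathcal C^*=\mathcal C\cap\{xy\ne0\}$, the map $\mu$ lifts to a local biholomorphism into the resolution. The lift sends $\{t=0\}$ into the regular part of the component $E$ with valuation $(N/p,N/q)$, for which $m_E=N$. Fixing a point of $\mathcal C^*$ gives a transversal $\Sigma_0$ to $E$ with coordinate $t$. On it, $t^{-N\kappa}=e^{\kappa\zeta}$.

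On the trace of a leaf on $\Sigma_0$, the function $t^{-N\kappa}$ takes values in at most $N$ cosets of $\Lambda$. So the sectors of $\Sigma_0$ are tame. Holonomy along loops in $\mathcal C^*$ gives analytic elements of $G$ which translate $e^{\kappa\zeta}$ by all elements of $\Lambda$. This holds in every neighbourhood $U$.

We are therefore in Case 2 of the proof of Theorem 1, with this $\kappa$ and with $r=2$. Every separatrix has growth $\rho^{-2\kappa}=\rho^{-\alpha}$. ∎

For $\alpha=\frac13$ the form is
$$d(x^3+y^2)+x\Big(\frac x3\,dy-\frac y2\,dx\Big),$$
a cuspidal germ of the kind introduced by Moussu [M]. Its only separatrix has index $-6$ after reduction, hence holonomy multiplier $1$. Its growth is exactly $\rho^{-1/3}$, so it is of neither type (I) nor type (II). This proves the sharpness asserted in Theorem 3.
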